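\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Dihedral fields and the unit theorem]{Asymptotics of dihedral fields and Dirichlet's unit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime. Kl\"uners showed that the number of fields with dihedral group of order $2\ell$ satisfies the lower bound predicted by Malle, and that the predicted upper bound is equivalent to a weak form of the Cohen--Lenstra heuristics. We give a simpler proof. The lower bound is obtained without class field theory, by adjoining the real $\ell$th root of one unit. The equivalence needs no class field other than the Hilbert class field.
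\end{abstract}

\maketitle

\section{Introduction}

All number fields in this note are subfields of $\C$. For a transitive group $G\le S_n$, let $Z(G;x)$ count the fields $E$ of degree $n$ with $|d_E|\le x$ such that the Galois group of the normal closure, acting on the embeddings of $E$, is permutation isomorphic to $G$.

\begin{definition}
If $g\in S_n$ has $k$ orbits, its index is $\ind(g):=n-k$. For $G\neq1$, the number $1/a(G)$ is the least index of a non-identity element of $G$.
\end{definition}

\begin{example}
Fix an odd prime $\ell$. We write $D_\ell$ for the dihedral group of order $2\ell$ acting on $\ell$ points, and $D_\ell(2\ell)$ for its regular representation. Counting orbits gives the following table, where $s$ is the ratio of the two indices.
\[
\begin{array}{c|cccc}
G&\ind(\text{reflection})&\ind(\text{rotation}\ne1)&a(G)&s\\ \hline
D_\ell&(\ell-1)/2&\ell-1&2/(\ell-1)&2\\
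D_\ell(2\ell)&\ell&2\ell-2&1/\ell&2-2/\ell
\end{array}
\]
\end{example}

From now on $G$ is either of these two groups and $a:=a(G)$. Thus reflections have index $1/a$, non-trivial rotations have index $s/a$, and $s>1$. Constants depend only on $\ell$, and on the exponents $\beta$ or $\eps$ where these occur.

Malle's conjecture \cite{Ma1,Ma2} predicts that $Z(G;x)$ is asymptotic to a positive multiple of $x^a$. For a quadratic field $M$, let $r_M$ be the $\ell$-rank of its class group $\Cl_M$, and put
\[
S(X):=\sum_{|d_M|\le X}\ell^{r_M},
\]
where $M$ runs over both real and imaginary fields. Our aim is a simple proof of the main result of Kl\"uners \cite{Kl}, which consists of two statements.
\begin{itemize}
\item[(A)] \emph{$Z(G;x)\gg x^a$ for all large $x$} (Theorem \ref{thm:lower}).
\item[(B)] \emph{$Z(G;x)\ll x^a$ if and only if $S(X)\ll X$} (Theorems \ref{thm:upper} and \ref{thm:converse}).
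\end{itemize}

The earlier proofs of (A) known to us obtain their fields from the existence theorem of class field theory. Kl\"uners fixes two primes $p,q\equiv1\bmod\ell$, counts the quadratic fields in which both split, and compares eigenspaces in ray class groups modulo $pq$. Pierce, Turnage-Butterbaugh and Wood \cite{PTW}, who also restrict the tame ramification, apply class field theory to quadratic fields in which $\ell$ splits. One could instead quote the existence of ring class fields or of anticyclotomic $\Z_\ell$-extensions, but these come from the same theory. Here we write the fields down by radicals. The arithmetic input is Dirichlet's unit theorem, and the count is that of the squarefree integers. No class group, auxiliary prime or splitting condition appears.

The ingredients of this construction are classical. Using units of a mirror field as radicands goes back to the reflection theorems of Scholz \cite{Sch} and Leopoldt \cite{Leo}. The closest work is that of Cohen and Thorne \cite[Section 2]{CT}, who parametrize by Kummer theory all dihedral fields over a given quadratic field. The computation in Lemma \ref{lem:exist} is a case of theirs, shortened by the choice of a real root. Kummer generators of anticyclotomic layers are studied in \cite{KO,Oh,BHW}. What we add is the observation that one characteristic polynomial supplies the radicand, and that this is enough for (A).

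For (B) we keep the summation of \cite{Kl} and its use of unramified extensions. We replace the exact discriminant relations, the conductors and the ray class groups by two rough estimates on inertia groups. Separating inertia from the unramified part in this way is a standard device; see \cite{ALWW} for a much more general setting.

Besides the unit theorem and the basics of Galois theory and ramification, we use three textbook facts (see \cite{La}). The third is needed only for (B), whose statement involves class groups.
\begin{itemize}
\item[(F1)] In a Galois extension of number fields of degree prime to $p$, the inertia groups above $p$ are cyclic. If the base field is $\Q$ and $g$ generates such a group, then $v_p(d_E)=\ind(g)$ for each subfield $E$, where $g$ acts on the embeddings of $E$.
\item[(F2)] The field $\Q_p$ has only finitely many extensions of each degree in a fixed algebraic closure. In particular $v_p(d_E)$ is bounded in terms of $p$ and $[E:\Q]$.
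\item[(F3)] If $H$ is the maximal unramified abelian extension of a quadratic field $M$, then $\Gal(H/M)\cong\Cl_M$, compatibly with the action of $\Gal(M/\Q)$.
\end{itemize}
Infinite places cannot ramify in a Galois extension of odd degree, so they will play no role.

\section{Dihedral fields of degree $2\ell$}

By a \emph{dihedral field} we mean a Galois extension $N/\Q$ whose group is dihedral of order $2\ell$. It has a unique quadratic subfield $M$. Put $E:=N$ if $G=D_\ell(2\ell)$, and let $E$ be any of the $\ell$ conjugate subfields of degree $\ell$ if $G=D_\ell$. Up to a factor $1$ or $\ell$, the function $Z(G;x)$ counts the dihedral fields $N$ with $|d_E|\le x$.

Let $f=f(N)$ be the product of the primes $p\nmid2\ell$ above which $N/M$ ramifies.

\begin{lemma}\label{lem:disc}
For every dihedral field we have $|d_E|^a\asymp|d_M|f^s$.
\end{lemma}

\begin{proof}
By (F2), the primes $2$ and $\ell$ contribute a bounded factor to each side. For any other prime $p$, let $g$ generate an inertia group above $p$ in $\Gal(N/\Q)$. The pair $(v_p(d_M),v_p(f))$ is $(0,0)$, $(1,0)$ or $(0,1)$ according as $g$ is the identity, a reflection or a non-trivial rotation. By (F1), the corresponding values of $a\,v_p(d_E)$ are $0$, $1$ and $s$.
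\end{proof}

Write $\omega(n)$ for the number of prime divisors of $n$.

\begin{lemma}\label{lem:mult}
There is a constant $C$ such that at most $\ell^{r_M}C^{\omega(2\ell f)}$ dihedral fields share given $M$ and $f$.
\end{lemma}

\begin{proof}
Let $A$ be the compositum of any finite number of these fields. Then $V:=\Gal(A/M)$ is an $\F_\ell$-vector space. The chosen fields correspond to distinct hyperplanes, so it is enough to bound $|V|$.

Consider the inertia group in $V$ of a prime $\idp$ of $M$. If $\idp\nmid\ell$, it is cyclic by (F1), so its order is at most $\ell$. If $\idp\mid\ell$, a completion of $A$ above $\idp$ is a compositum of extensions of $\Q_\ell$ of degree at most $2\ell$, so its degree is bounded by (F2). Hence all inertia groups have order at most some $B=B(\ell)$. They are trivial unless $\idp\mid2\ell f$, and therefore they generate a subgroup $I$ with $|I|\le B^{2\omega(2\ell f)}$. The fixed field of $I$ is unramified over $M$, so $|V/I|\le\ell^{r_M}$ by (F3). Take $C=B^2$.
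\end{proof}

According to Cohen and Lenstra \cite{CL}, the mean of $\ell^{r_M}$ should be $2$ over imaginary fields and $1+1/\ell$ over real fields. This would give $S(X)\ll X$, which is the hypothesis made in \cite{Kl}. It costs nothing to allow other exponents.

\begin{theorem}\label{thm:upper}
Let $\beta\ge1$. If $S(X)\ll X^\beta$, then $Z(G;x)\ll x^{a\beta}$.
\end{theorem}

\begin{proof}
The hypothesis holds for all $X>0$, since $S(X)=0$ for $X<3$. By Lemma \ref{lem:disc}, $|d_E|\le x$ implies $|d_M|\le cx^af^{-s}$ for a constant $c$. Lemma \ref{lem:mult} now gives
\[
Z(G;x)\ll\sum_{f\text{ squarefree}}C^{\omega(f)}S(cx^af^{-s})
\ll x^{a\beta}\prod_p\bigl(1+Cp^{-s\beta}\bigr).
\]
The product is finite because $s\beta>1$.
\end{proof}

The unconditional upper bounds of \cite{Kl} are special cases.

\begin{corollary}
We have $Z(G;x)\ll x^{3a/2+\eps}$ for every $\eps>0$. If $\ell=3$, then $Z(G;x)\ll x^a$.
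\end{corollary}

\begin{proof}
The classical bound $\#\Cl_M\ll|d_M|^{1/2}\log|d_M|$ allows any $\beta>3/2$. For $\ell=3$, Davenport and Heilbronn \cite{DH} proved that $S(X)\ll X$.
\end{proof}

Frei and Widmer \cite{FW} have since shown that any $\beta>3/2-1/(\ell+2)$ is allowed, and have deduced the corresponding bound for $Z(G;x)$.

\section{Lower bounds}

We begin with the converse of Theorem \ref{thm:upper}, which completes the proof of (B).

\begin{theorem}\label{thm:converse}
Let $\beta\ge1$. If $Z(G;x)\ll x^{a\beta}$, then $S(X)\ll X^\beta$.
\end{theorem}

\begin{proof}
The product of an ideal of $M$ with its conjugate is principal. By (F3), the non-trivial automorphism of $M$ therefore acts on $\Gal(H/M)$ by inversion. So each of the $(\ell^{r_M}-1)/(\ell-1)$ subgroups of index $\ell$ in $\Gal(H/M)$ is normal in $\Gal(H/\Q)$, with non-abelian quotient of order $2\ell$. Its fixed field is dihedral with $f=1$. Lemma \ref{lem:disc} yields a constant $c$ with
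\[
S(X)\le2X+(\ell-1)\,Z(G;cX^{1/a})\ll X^\beta.\qedhere
\]
\end{proof}

The proof of (A) uses none of the results above except Lemma \ref{lem:disc}. Let $m\ne\ell$ be a squarefree positive integer, let $\zeta:=e^{2\pi i/\ell}$, and put
\[
M:=\Q(\sqrt{-m}),\qquad L:=M(\zeta),\qquad F:=L\cap\R.
\]
Fix a primitive root $t\in\Z$ modulo $\ell$. Since $m\neq\ell$, we have $M\not\subseteq\Q(\zeta)$. Hence $\Gal(L/M)$ has order $\ell-1$ and is generated by $\tau:\zeta\mapsto\zeta^t$. Complex conjugation $\rho$ is non-trivial on $M$, so the abelian group $\Gal(L/\Q)$ equals $\langle\tau\rangle\times\langle\rho\rangle$. Thus $F$ is a totally real cyclic field of degree $\ell-1$, whose group is generated by $\tau$.

\begin{lemma}\label{lem:unit}
There are units $u,v$ of $F$ such that $\tau(u)=u^tv^\ell$ and $u$ is not an $\ell$th power in $F$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, the map $w\mapsto(\log|\tau^jw|)_{j\bmod(\ell-1)}$ identifies $U:=\OO_F^\times/\{\pm1\}$ with a full lattice in the hyperplane $\sum y_j=0$ of $\R^{\ell-1}$. Here $\tau$ shifts the coordinates cyclically, so its characteristic polynomial on $U$ is
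\[
\frac{T^{\ell-1}-1}{T-1}.
\]
This polynomial has the root $t$ modulo $\ell$. Hence $\tau$ has an eigenvector with eigenvalue $t$ in $U/U^\ell=\OO_F^\times/(\OO_F^\times)^\ell$. Let $u$ represent it. An $\ell$th root of $u$ in $F$ would be a unit, so there is none.
\end{proof}

\begin{lemma}\label{lem:exist}
There is a dihedral field $N\supset M$ such that $N/M$ is unramified outside $\ell$.
\end{lemma}

\begin{proof}
Let $\theta$ be the real $\ell$th root of $u$, and put $R:=L(\theta)$. As $\theta$ is real and not in $F$, it is not in $L$. So $R/L$ is cyclic of degree $\ell$, with generator $\sigma:\theta\mapsto\zeta\theta$. Complex conjugation $\rho$ fixes $\theta$ and hence acts on $R$. Since $(\theta^tv)^\ell=\tau(u)$, we can extend $\tau$ to $R$ by $\tau(\theta):=\theta^tv$. Therefore $R/\Q$ is Galois, with group generated by $\sigma$, $\tau$ and $\rho$. We claim that
\[
\tau\sigma=\sigma\tau,\qquad\tau\rho=\rho\tau,\qquad\rho\sigma\rho=\sigma^{-1}.
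\]
These relations hold on $L$, which is abelian over $\Q$ and fixed by $\sigma$. They hold on $\theta$ because $\theta$ and $v$ are real:
\[
\tau\sigma(\theta)=\zeta^t\theta^tv=\sigma\tau(\theta),\qquad
\tau\rho(\theta)=\theta^tv=\rho\tau(\theta),\qquad
\rho\sigma\rho(\theta)=\zeta^{-1}\theta.
\]
So $\tau$ is central and $\langle\sigma,\rho\rangle$ is dihedral of order $2\ell$. The latter group has trivial center, whence $\Gal(R/\Q)=\langle\tau\rangle\times\langle\sigma,\rho\rangle$. The fixed field $N$ of $\tau$ is therefore dihedral, and it contains $M$.

Finally, $R$ arises from $M$ by adjoining a root of $T^\ell-1$ and then a root of $T^\ell-u$. The discriminant of each polynomial is $\ell^\ell$ times a unit. Hence $R/M$, and with it $N/M$, is unramified outside $\ell$.
\end{proof}

\begin{example}
For $\ell=3$ the construction is Cardano's formula. If $m=1$, then $F=\Q(\sqrt3)$, and we can take $t=-1$, $u=2+\sqrt3$ and $v=1$. The field $N$ is generated by $i$ and the root $\sqrt[3]{2+\sqrt3}+\sqrt[3]{2-\sqrt3}$ of $T^3-3T-4$, a polynomial of discriminant $-4\cdot3^4$.
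\end{example}

\begin{theorem}\label{thm:lower}
For all large $x$ we have
\[
Z(D_\ell;x)\gg x^{2/(\ell-1)}\qquad\text{and}\qquad Z(D_\ell(2\ell);x)\gg x^{1/\ell}.
\]
\end{theorem}

\begin{proof}
For each squarefree positive $m\ne\ell$, Lemma \ref{lem:exist} gives a dihedral field with $f=1$ and $|d_M|\le4m$. By Lemma \ref{lem:disc} it satisfies $|d_E|^a\le cm$, where $c$ does not depend on $m$. These fields are distinct, since their quadratic subfields are. There are at least $y-1-y\sum_{n\ge2}n^{-2}\ge y/3-1$ squarefree positive integers $m\le y$. Taking $y=x^a/c$ and discarding $m=\ell$, we obtain
\[
Z(G;x)\ge\frac{x^a}{3c}-2.\qedhere
\]
\end{proof}

\end{document}
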